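\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\I{\mathbf 1}
\def\e{\mathrm e}
\def\St{\mathcal S}
\def\K{\mathcal K}
\def\M{\mathcal M}
\def\LL{\mathcal L}
\numberwithin{equation}{section}

\begin{document}

\title{Extreme values for stochastic quadratic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_a(x)=1-ax^2$ be any quadratic map with an absolutely continuous invariant probability, and let $M_n$ be the maximum of $n$ consecutive points of a stationary orbit. We prove that $M_n$ has a non-degenerate limit law under linear normalization if and only if the multipliers of the periodic orbits of $f_a$ tend to infinity. The law is then Weibull with exponent $1/2$. The criterion fails for some parameters, and it holds for some at which the derivative along the critical orbit does not tend to infinity. With no further hypothesis, the Weibull law holds along a set of times of logarithmic density one, and every other subsequential limit law belongs to an explicit family built from the maps $f_b$ with $b\ge2$.
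\end{abstract}

\maketitle

\section{Introduction}

Let $f_a(x)=1-ax^2$ act on $[-1,1]$, and let $\St$ be the set of \emph{stochastic} parameters, that is, those $a\in(0,2]$ for which $f_a$ has an absolutely continuous invariant probability $\mu_a$. For $a\in\St$, give $X_0$ the law $\mu_a$, with distribution function $G_a$, and put
\[
X_n=f_a^n(X_0),\qquad M_n=\max\{X_0,\ldots,X_{n-1}\}.
\]
Freitas and Freitas \cite{FF08} proved that, for Benedicks--Carleson parameters,
\begin{equation}\label{eq:FF}
P\{\tilde a_n(M_n-1)\le x\}\to H(x)=\begin{cases}\e^{-\sqrt{-x}},&x\le0,\\ 1,&x>0,\end{cases}
\end{equation}
where $\tilde a_n=(1-G_a^{-1}(1-1/n))^{-1}$ is the normalizing sequence of an i.i.d.\ sample with the same marginal. The question makes sense for every $a\in\St$, and we answer it on this whole set.

Write $c_n=f_a^n(0)$ and $D_n=Df_a^n(1)$. The sign of $D_n$ will matter. A time $q\geq1$ is a \emph{closest return} if $|c_q|<|c_j|$ for $1\le j<q$. The \emph{multiplier} of a periodic point $p$ of least period $j$ is $Df_a^j(p)$. Since $\tilde a_n$ is not always the right normalization, we choose $a_n>0$ so that $P\{M_n\le1-1/a_n\}=1/\e$.

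\begin{maintheorem}\label{th:1}
For every $a\in\St$ the following are equivalent.
\begin{enumerate}
\item[(i)] For some $\alpha_n>0$ and $\beta_n\in\R$, the variables $\alpha_n(M_n-\beta_n)$ have a non-degenerate limit law.
\item[(ii)] $P\{a_n(M_n-1)\le x\}\to H(x)$ for every $x$.
\item[(iii)] For every $K$, only finitely many periodic orbits of $f_a$ in $[-1,1]$ have their multiplier in $[-K,K]$.
\item[(iv)] For every $K$, only finitely many closest returns $q$ satisfy $-K\le D_q<0$.
\end{enumerate}
In this case $a_n$ is regularly varying with index $2$. If $\sum_n|D_n|^{-1/2}<\infty$, then these conditions hold and $a_n/\tilde a_n\to1$.
\end{maintheorem}

The last assertion contains the theorem of \cite{FF08} and extends it to every Collet--Eckmann parameter. To describe what happens when the conditions fail, consider $f_b$ on $\R$ for $b\ge2$, and for $t,\lambda>0$ define
\[
\Psi_b(t)=\tfrac12\operatorname{Leb}\Big\{y\in\R:\inf_{j\ge0}|f_b^j(y)|<t\Big\},\qquad
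H_{b,\lambda}(x)=\begin{cases}\e^{-\lambda\Psi_b(\sqrt{-x})},&x<0,\\ 1,&x\ge0.\end{cases}
\]
The laws $H_{b,\lambda}$ have disconnected support, so they belong to none of the three classical types.

\begin{maintheorem}\label{th:2}
Let $a\in\St$ be arbitrary.
\begin{enumerate}
\item[(a)] The convergence in \textup{(ii)} holds along a set of integers of logarithmic density one.
\item[(b)] Every increasing sequence of integers has a subsequence along which either \textup{(ii)} holds, or $P\{\alpha_n(M_n-1)\le x\}\to H_{b,\lambda}(x)$ for some $\alpha_n>0$, $b\ge2$ and $\lambda>0$.
\end{enumerate}
In particular, every non-degenerate subsequential limit law of $M_n$ under linear normalization has the type of $H$ or of some $H_{b,\lambda}$.
\end{maintheorem}

Both the loss of the limit law and the change of normalization do occur.

\begin{maintheorem}\label{th:3}
\textup{(a)} There is $a\in\St$ for which $M_n$ has no non-degenerate limit law under any linear normalization.

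\textup{(b)} There is $a\in\St$ for which \textup{(i)--(iv)} hold, although $\liminf|D_n|<\infty$ and \eqref{eq:FF} is false.
\end{maintheorem}

The parameter in (a) has subsequential limits $H_{b,\lambda}$. We do not determine exactly which values of $b$ arise as $a$ ranges over $\St$.

The law of $M_n$ is governed by the entry times to small neighbourhoods of the critical point. For neighbourhoods of a \emph{typical} point, Collet \cite{Co01} obtained an extreme value law for a class of non-uniformly hyperbolic maps, and the growth assumptions were later removed in \cite{BT09,FFT10}. Periodic points of Benedicks--Carleson maps are treated in \cite{FFT13}. These results do not concern the critical point.

Apart from \cite{FF08}, the closest works that we know are those of Bansard-Tresse and Freitas \cite{BF23} and of Demers and Todd \cite{DT23}. They cover every point, including the critical point and its orbit, but assume that this orbit is finite. Here nothing is assumed about the critical orbit.

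\section{Motivation and Strategy}

Fix $a\in\St$ and write $f=f_a$ and $\mu=\mu_a$. For $r>0$ let
\[
U_r=(-r,r),\qquad \tau_r(x)=\min\{j\ge0:f^j(x)\in U_r\},\qquad S_r(n)=\mu\{\tau_r\ge n\}.
\]
By stationarity,
\begin{equation}\label{eq:max}
P\{M_n\le1-ar^2\}=S_r(n).
\end{equation}
The typical waiting time for $U_r$ is $N(r)=\min\{n:S_r(n)\le1/\e\}$, a non-increasing function of $r$.

The proof in \cite{FF08} checks Leadbetter's conditions $D(u_n)$ and $D'(u_n)$, the second of which rules out clusters of high values. On $\St$ clusters do occur. Near a closest return $q$ at which $D_q$ stays bounded, the map $f^q$, rescaled by $c_q$, resembles $f_b$ with $b=-D_q/2$. If $b<0$, this map only moves points away from $0$. The first value of a cluster is then its most extreme one, and the shape of the limit law is unchanged. If $b>0$, a definite proportion of points is brought closer to $0$, and the law is deformed. This explains the sign in (iv).

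We therefore proceed in three steps:
\begin{itemize}
\item show that $S_r(n)$ is always close to $\e^{-n/N(r)}$;
\item show that $N(r)/N(s)$, for $s<r$, is essentially the proportion of $U_r$ that reaches $U_s$ before being expanded to a much larger scale;
\item compute this proportion from the geometry of the principal nest.
\end{itemize}
Section~\ref{sec:prop} collects the properties of the maps. Section~\ref{sec:entry} contains the first two steps and Section~\ref{sec:geom} the third. The limit laws are obtained in Section~\ref{sec:laws}, the two normalizations are compared in Section~\ref{sec:iid}, and Theorem~\ref{th:3} is proved in Section~\ref{sec:ex}.

We often work with sequences of radii tending to $0$ and omit their index. We write $s\ll r$, $s\sim r$ and $s\asymp r$ when $s/r$ tends to $0$, tends to $1$, and stays between two positive constants, respectively. The letter $C$ denotes constants independent of the index, and $|E|$ is the Lebesgue measure of $E$.

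\section{Properties of the stochastic parameters}\label{sec:prop}

\subsection{Expansion away from the critical point}
We regard $f$ as a map of $\R$. The following facts are in \cite{MS93}. All periodic orbits are repelling. In particular, $0$ is not periodic and $a>3/4$, so $f^{-1}[-2,2]\subset[-2,2]$. The preimages of $0$ are dense in $[-1,1]$, and $f$ is at most finitely renormalizable.

By Ma\~n\'e's theorem, for each $r>0$ the derivative grows at a uniform exponential rate along orbit segments in $[-1,1]\setminus U_r$, and the points whose orbit is bounded and avoids $U_r$ form a null set. The last statement also holds for $f_b$ with $b\ge2$.

\subsection{The invariant measure}
The measure $\mu=\rho\,dx$ is ergodic and has positive Lyapunov exponent \cite{Ke90}. We use three further facts.
\begin{enumerate}
\item[(M1)] Let $E_{n,\delta}$ be the set of $x$ having a neighbourhood that $f^n$ maps diffeomorphically onto $(f^nx-\delta,f^nx+\delta)$. Then $\inf_n\mu(E_{n,\delta})\to1$ as $\delta\to0$.
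\item[(M2)] $\mu(U_r)\ge r/C$ for small $r$.
\item[(M3)] If $\sum|D_n|^{-1/2}<\infty$, then $\mu(E)\le C|E|^{1/2}$ for all Borel sets $E$.
\end{enumerate}
By the unstable manifold theorem \cite{Le81,Do14}, for almost every backward orbit in the natural extension some ball around its initial point pulls back diffeomorphically along the whole orbit. This and invariance give (M1). The density is bounded below on some interval \cite{Do14}, and this interval contains a preimage of $0$, which gives (M2). Statement (M3) is the theorem of Nowicki and van Strien \cite{NS91}; see also \cite[Section~V.4]{MS93}.

\subsection{Distortion}
A \emph{pull-back} of an open interval $W$ is a component of $f^{-n}(W)$. If $f^nx\in W$, we say that $f^n$ \emph{covers $W$ at $x$} when it maps a neighbourhood of $x$ diffeomorphically onto $W$. Equivalently, for $0\le i<n$, the component of $f^{-(n-i)}(W)$ containing $f^ix$ does not contain $0$.

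We use the Koebe principle \cite{MS93} in the following form. Suppose that $f^n$ maps $\hat J$ diffeomorphically onto $U_R$, and let $J\subset\hat J$ be the preimage of $U_r$, where $r\le R/2$. Then the distortion of $f^n$ on $J$ is at most $1+Cr/R$, and both components of $\hat J\setminus J$ have length at least $|J|R/(Cr)$.

In particular, suppose that $f^{n-1}$ covers $U_R$ at $1$ and that $|c_n|<r\le R/2$. Then the components $W$ of $f^{-n}(U_r)$ and $\hat W$ of $f^{-n}(U_R)$ containing $0$ satisfy
\begin{equation}\label{eq:fold}
|W|\le C\sqrt{r/R}\;|\hat W|.
\end{equation}

For $q\ge1$ put
\[
\Phi_q(y)=f^q(c_qy)/c_q,\qquad b(q)=-D_q/2=a\,c_qD_{q-1}.
\]

\begin{lemma}\label{lem:rescale}
Consider a sequence of times $q$ such that $c_q\to0$, $b(q)\to b\in\R$, and $f^{q-1}$ covers $U_R$ at $1$ with $R\gg|c_q|$. Then $\Phi_q\to f_b$ in $C^1$ on compact sets. If $b\ge0$, then \textup{(iii)} fails.
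\end{lemma}

\begin{proof}
We have $\Phi_q(y)=\psi_q(b(q)y^2)$, where $\psi_q(z)=f^{q-1}(1-zc_q/D_{q-1})/c_q$. Since $\psi_q(0)=1$ and $\psi_q'(0)=-1$, Koebe's principle gives $\psi_q(z)\to1-z$ in $C^1$ on compact sets.

If $b\ge0$, then $f_b$ has a fixed point in $(0,1]$ with multiplier $1-\sqrt{1+4b}\ne1$, and this point persists for $\Phi_q$. So $f$ has non-zero periodic points tending to $0$ with bounded multipliers.
\end{proof}

\subsection{Nice radii}
Following Martens \cite{Ma94}, call $r>0$ \emph{nice} if $|f^j(r)|\ge r$ for all $j$. If two pull-backs of such a $U_r$ meet, the one with the larger time is contained in the other. The components of the sets $\{\tau_r=j\}$, $j\geq0$, are the \emph{entry domains} of $U_r$, and $f^j$ maps them diffeomorphically onto $U_r$. If $0$ returns to $U_r$, the pull-back containing $0$ at the first return time is the \emph{central domain}. It is nice, and every pull-back with positive time that meets it is contained in it.

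For any $s>0$, let $R(s)$ be the largest $R\in[0,1]$ with the following property: whenever $1\le n=\tau_s(x)<\infty$, the image under $f^n$ of its maximal interval of monotonicity around $x$ contains $U_R$. A sequence of radii $r\to0$ is \emph{clean} if its terms are nice and $R(r)\gg r$. Let $s^+$ be the smallest nice radius that is at least $s$.

\begin{lemma}\label{lem:gap}
There are arbitrarily small nice radii $r$ such that $r$ or $-r$ is periodic. If $s\to0$ and $R(s)\gg s$, then $s^+\sim s$. If in addition $s$ is not nice and $j=\tau_s(s)$, then $|Df^j(s)|\ge R(s)/(Cs)$.
\end{lemma}

\begin{proof}
The radii that are not nice form the open set $\bigcup_{j\ge1}O_j$, where $O_j=\{y>0:|f^jy|<y\}$. Let $\Gamma$ be a component of this set, let $j$ be minimal with $O_j\cap \Gamma\ne\emptyset$, and let $(u,v)\subset \Gamma$ be a component of $O_j$. Then $u>0$ because $c_j\ne0$, and $v<\infty$.

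For $y\in\{u,v\}$ we have $|f^jy|=y$, and $|f^iy|\ge y$ for $i<j$. Since $f$ is even, $y$ is nice and one of $\pm y$ is periodic. Hence $\Gamma=(u,v)$, and $\tau_s(s)=j$ for $s\in \Gamma$. Positive preimages of $0$ are not nice, so the first assertion follows.

Now let $s\in \Gamma$ with $R=R(s)\gg s$, and let $J\ni s$ be the pull-back of $U_{R/2}$ by $f^j$. It does not contain $0$, so the part of $J$ to the left of $s$ has length at most $s$, while its image has length at least $R/2-s$. By Koebe's principle, $|Df^j|\ge R/(Cs)$ on $J$. Thus some $y\in(s,s+Cs^2/R]$ satisfies $|f^jy|\ge y$, and $s^+=v\le y$.
\end{proof}

\subsection{Decay of geometry}\label{sub:nest}
Suppose that $0$ is recurrent. Let $I_0$ be the symmetric interval bounded by the orientation reversing fixed point of the last renormalization of $f$ (of $f$ itself if there is none). Let $I_{m+1}$ be the central domain of $I_m$. There are infinitely many $m$ for which the first return of $0$ to $I_{m-1}$ lies outside $I_m$. List them as $m_1<m_2<\cdots$ and put
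\[
\hat V_k=U_{\hat v_k}=I_{m_k},\qquad V_k=U_{v_k}=I_{m_k+1}.
\]
By the theorem of Lyubich \cite{Ly94}, see also \cite{Sh06}, the ratio $v_k/\hat v_k$ decays exponentially. We only use that $v_k\ll\hat v_k$.

Let $q_k$ be the first return time of $0$ to $\hat V_k$. It is a closest return, and $f^{q_k-1}$ covers $\hat V_k$ at $1$. Put
\[
g_k=f^{q_k}\colon V_k\to\hat V_k,\qquad \gamma_k=|c_{q_k}|,\qquad b_k=b(q_k),\qquad d_k=m_{k+1}-m_k-1.
\]
Preimages under $g_k$ are always taken in $V_k$. By the definitions, $g_k^{-j}(V_k)=I_{m_k+1+j}$ for $0\le j\le d_k$, the last of these intervals is $\hat V_{k+1}$, and $g_k^{d_k+1}(0)\notin V_k$. Also $\gamma_k\ge\hat v_{k+1}$.

Call the level $k$ \emph{central} if $d_k\ge1$, that is, if $\gamma_k<v_k$. Let $\K$ be the set of central levels with $b_k>0$. If $0$ is not recurrent, we set $\K=\emptyset$.

\section{Entry times to the critical region}\label{sec:entry}

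Abadi and Saussol \cite{AS11} showed that hitting times of cylinders in $\alpha$-mixing processes are exponential after an implicit change of normalization. We need an analogue without mixing. The idea of replacing mixing by compactness in $L^1$ and the mean ergodic theorem is due to Zweim\"uller \cite{Zw22}.

\begin{proposition}\label{prop:exp}
As $r\to0$, we have $N(r)\to\infty$ and $\sup_n|S_r(n)-\e^{-n/N(r)}|\to0$.
\end{proposition}

\begin{proof}
Let $\LL$ be the transfer operator with respect to Lebesgue measure, and put $h_{n,r}=\LL^n(\rho\I_{\{\tau_r\ge n\}})\le\rho$. We claim that these functions form a totally bounded subset of $L^1$.

By (M1), up to an error that is uniformly small in $L^1$, we may replace $\rho$ by $\psi\I_{E_{n,\delta}}$, where $\psi$ is a step function on $[-1,1]$ and $\delta\le1$. By Helly's theorem it then suffices to bound the variation of $\LL^n\I_E$, uniformly in $n$ and $r$, where $E=J\cap E_{n,\delta}\cap\{\tau_r\ge n\}$ and $J\subset[-1,1]$ is an interval.

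Let $Z$ be a maximal open interval of monotonicity of $f^n$, with inverse branch $\varphi$. The maps $f^j$, $j<n$, are monotone and do not vanish on $Z$. So $f^n(E\cap Z)$ is an interval, and its $\delta$-neighbourhood lies in $f^n(Z)$. Since $f$ has negative Schwarzian derivative, $|\varphi'|^{-1/2}$ is concave, and so $|\varphi'|$ is convex. Hence $|\varphi'|\le|Z\cap[-2,2]|/(2\delta)$ on $f^n(E\cap Z)$, and the variation of $|\varphi'|\I_{f^n(E\cap Z)}$ is at most four times this bound. Summing over $Z$ gives the bound $8/\delta$ and proves the claim.

Let $B=\{\tau_r\ge m\}$. Then $S_r(n+m)=\int_Bh_{n,r}\,dx$ and $\mu(B\triangle f^{-j}B)\le2j\mu(U_r)$. Therefore, for every $l\geq1$,
\[
|S_r(n+m)-S_r(n)S_r(m)|\le2l\mu(U_r)+\Big\|\frac1l\sum_{j<l}\LL^jh_{n,r}-S_r(n)\rho\Big\|_1 .
\]
By the mean ergodic theorem and the claim, the last term tends to $0$ as $l\to\infty$, uniformly in $n$ and $r$. So the left-hand side tends to $0$ as $r\to0$, uniformly in $n$ and $m$.

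The function $S_r$ decreases from $1$ to $0$ by steps of size at most $\mu(U_r)$. Hence $N(r)\to\infty$ and $S_r(N(r))\to1/\e$. It follows that $S_r(\lfloor tN(r)\rfloor)\to\e^{-t}$ for rational $t>0$, and monotonicity gives uniform convergence.
\end{proof}

Let $\nu_r$ be the normalized Lebesgue measure on $U_r$.

\begin{lemma}\label{lem:entry}
Let $r$ be clean, $s\le r$ and $\theta=N(r)/N(s)$. For each $t>0$,
\begin{equation}\label{eq:entry}
\nu_r\{\tau_s<tN(s)\}=1-(1-\theta)\e^{-t}+o(1).
\end{equation}
If $Q$ is a sequence of sets of integers of bounded cardinality, then $\theta\ge\nu_r\{\tau_s\in Q\}-o(1)$. In particular,
\begin{equation}\label{eq:lower}
N(r)/N(s)\ge s/r-o(1).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\theta\to\theta_*$. By Koebe's principle, the entry domains of $U_r$ have length $o(1)$ and are mapped onto $U_r$ with distortion $1+o(1)$, uniformly. Replacing $\rho$ by its average on each domain changes it by $o(1)$ in $L^1$. So, up to $o(1)$ in total variation, the variables $\tau_r$ and $f^{\tau_r}$ are independent under $\mu$, and the second has law $\nu_r$.

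Take Laplace transforms in the identity $\tau_s=\tau_r+\tau_s\circ f^{\tau_r}$. Proposition~\ref{prop:exp} gives, for $z>0$,
\[
\int\e^{-z\tau_s/N(s)}\,d\nu_r\to\frac{1+\theta_*z}{1+z}=\theta_*+\frac{1-\theta_*}{1+z}.
\]
Thus the limit law of $\tau_s/N(s)$ under $\nu_r$ has mass $\theta_*$ at $0$ and is otherwise exponential. This gives \eqref{eq:entry}. The second assertion holds because the limit law has no other atom in $[0,\infty]$. Taking $Q=\{0\}$ gives \eqref{eq:lower}.
\end{proof}

For upper bounds we use a variant of the good times of \cite{PR07}. For nice $w$, call $i\ge1$ a \emph{$w$-escape time} of $x$ if $f^ix\in U_w$ and $f^i$ covers $U_{2w}$ at $x$.

\begin{lemma}\label{lem:escape}
There is $C_1\ge1$ with the following property. Let $w$ be nice and $r,s,L>0$. Let $E$ be the set of $x$ for which there are $i\le j<L$ such that $i$ is a $w$-escape time of $x$ and $f^jx\in U_s$. Then $\nu_r(E)\le C_1\nu_w\{\tau_s<L\}$.
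\end{lemma}

\begin{proof}
For $x\in E\cap U_r$, let $i$ be its first $w$-escape time, and let $J\ni x$ be the pull-back of $U_w$ by $f^i$. Every point of $J$ has $i$ as an escape time. By niceness and minimality, two such intervals are equal or disjoint.

By Koebe's principle, $|J|\le C\operatorname{dist}(J,0)\le Cr$, so the total length of these intervals is at most $Cr$. Finally, $f^i\colon J\to U_w$ has bounded distortion and maps $E\cap J$ into $\{\tau_s<L\}$.
\end{proof}

\begin{corollary}\label{cor:upper}
Let $r$ and $w$ be clean and $s\le\min\{r,w\}$. Let $A$ be a Borel set such that every $x\in U_r\setminus A$ with $\tau_s(x)<\infty$ has a $w$-escape time not exceeding $\tau_s(x)$. Then
\[
\frac{N(r)}{N(s)}\le\nu_r(A)+C_1\frac{N(w)}{N(s)}+o(1).
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:escape}, $\nu_r\{\tau_s<L\}\le\nu_r(A)+C_1\nu_w\{\tau_s<L\}$. Take $L=tN(s)$, use \eqref{eq:entry} on both sides, and let $t\to0$.
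\end{proof}

To use this bound we must know that $N(w)\ll N(s)$. The next lemma obtains this by induction on the scale.

\begin{lemma}\label{lem:chain}
Let $(w_j)$ be clean and $w_{j+1}\le s_j\ll w_j$. Suppose that every $x\in U_{w_j}\setminus U_{s_j}$ with $\tau_{s_j}(x)<\infty$ has a $w_{j-1}$-escape time not exceeding $\tau_{s_j}(x)$. Then $\theta_j=N(w_j)/N(s_j)\to0$.
\end{lemma}

\begin{proof}
Put $\phi_j(L)=\nu_{w_j}\{\tau_{s_j}<L\}$, and let $L_j$ be the largest integer with $\phi_j(L_j)\le1/(4C_1)$. Since $\phi_j(1)=s_j/w_j$, and by \eqref{eq:entry}, we have $1\le L_j<N(s_j)$ for large $j$.

Apply Lemma~\ref{lem:escape}, and then split $U_{w_{j-1}}$ into entry domains of $U_{w_j}$. On these the distortion is at most $2$, and those with entry time less than $L_{j-1}$ have total $\nu_{w_{j-1}}$-measure at most $\phi_{j-1}(L_{j-1})$. We get
\begin{align*}
\phi_j(L)&\le s_j/w_j+C_1\nu_{w_{j-1}}\{\tau_{s_j}<L\}\\
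&\le s_j/w_j+2C_1\phi_{j-1}(L_{j-1})\phi_j(L)+2C_1\phi_j(L-L_{j-1}).
\end{align*}
Thus $\phi_j(L)\le2s_j/w_j+4C_1\phi_j(L-L_{j-1})$. As $\phi_j(0)=0$, this gives $\phi_j(lL_{j-1})\to0$ for each fixed $l$. Hence $L_j/L_{j-1}\to\infty$. So $N(s_j)$ grows faster than any exponential, and $\liminf N(s_{j-1})/N(s_j)=0$.

By Corollary~\ref{cor:upper} and the monotonicity of $N$,
\[
\theta_j\le\varepsilon_j+C_1\frac{N(w_{j-1})}{N(s_j)}\le\varepsilon_j+C_1\min\Big\{\frac{N(s_{j-1})}{N(s_j)},\ \theta_{j-1}\theta_j\Big\},\qquad\varepsilon_j\to0 .
\]
The first term of the minimum shows that $\theta_j\le1/(2C_1)$ for arbitrarily large $j$. The second shows that $\theta_{j-1}\le1/(2C_1)$ implies $\theta_j\le2\varepsilon_j$. The lemma follows by induction.
\end{proof}

\section{Probability of a quick deeper return}\label{sec:geom}

Until Proposition~\ref{prop:main} we assume that $0$ is recurrent and that $k$ is large. For $s\le v_k$ put
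\[
A_k(s)=\bigcup_{j\ge0}g_k^{-j}(U_s)\ \text{ if $k$ is central},\qquad A_k(s)=U_s\ \text{ otherwise}.
\]
We show that an orbit starting outside this set is expanded to a much larger scale by the time it reaches $U_s$.

\begin{proposition}\label{prop:geom}
There are radii $v_{k+1}\le p_k\ll\ell_k\le z_k\ll v_k$, with $\ell_k\ll\hat v_{k+1}$, such that:
\begin{enumerate}
\item[(a)] $R(s)\ge\ell_k$ for $z_{k+1}\le s\le\ell_k$.
\item[(b)] Let $p_k\le s\le v_k$. If the orbit of $x\notin A_k(s)$ first enters $A_k(s)$ at time $n$, then $f^n$ covers $V_k$ at $x$. In particular, $R(s)\ge v_k$ if $A_k(s)=U_s$.
\item[(c)] $A_k(p_k)\cap U_{\ell_k}=U_{p_k}$ and $A_k(z_k)=U_{z_k}$. If $k$ is central, then $g_k^{-1}(V_k)\subset U_{z_k}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $q,d,g$ for $q_k,d_k,g_k$. Let $l$ be the first time after $(d+1)q$ with $c_l\in V_k$. For $0\le i\le l$, let $T_i$ be the component of $f^{-(l-i)}(\hat V_k)$ containing $c_i$. For $i<l$, this interval is contained in $V_k$ or disjoint from it. The first case occurs exactly for $i=0,q,\ldots,dq$.

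For $1\le j\le d$, the map $f^{(d+1-j)q}$ sends $\hat V_{k+1}$ into $V_k$, and sends $T_{jq}$ into $T_{(d+1)q}$. So $T_{jq}$ is disjoint from $\hat V_{k+1}$. Altogether,
\begin{equation}\label{eq:T}
T_0\subset g^{-d}(V_k)=\hat V_{k+1},\qquad T_i\cap\hat V_{k+1}=\emptyset\quad(0<i<l).
\end{equation}
In particular $f^{l-1}$ covers $\hat V_k$ at $1$. Write $T_0=U_{\hat p_k}$, and let $U_{p_k}$ be the component of $f^{-l}(V_k)$ containing $0$. By \eqref{eq:fold}, $p_k\ll\hat p_k\le\hat v_{k+1}$. By \eqref{eq:T}, $q_{k+1}\ge l$, so niceness of $V_k$ gives $v_{k+1}\le p_k$. With $C$ as in \eqref{eq:fold}, define
\[
\ell_k=\sqrt{p_k\hat p_k},\qquad z_k=\max\big\{\ell_k,\ Cv_k\sqrt{\ell_{k-1}/\hat v_k}\big\}.
\]
These radii are ordered as stated.

(a) We prove by induction on $n$ that, if $x,\ldots,f^{n-1}x\notin U_{z_{k+1}}$ and $f^nx\in U_{\ell_k}$, then $f^n$ covers $U_{\ell_k}$ at $x$. This is trivial for $n=0$. Let $W_i\subset\hat W_i$ be the pull-backs of $U_{\ell_k}\subset\hat V_{k+1}$ by $f^{n-i}$ that contain $f^ix$. If no $\hat W_i$ with $i<n$ contains $0$, we are done.

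Otherwise take the largest $i<n$ with $0\in\hat W_i$. Then $\hat W_i\subset V_{k+1}$, and $f^{n-i-1}$ covers $\hat V_{k+1}$ at $1$. If $0\in W_i$, then \eqref{eq:fold} gives $W_i\subset U_{z_{k+1}}$, which is false. So $f^{n-i}$ maps $W_i$ diffeomorphically onto $U_{\ell_k}$. Since $W_i\subset V_{k+1}\subset U_{\ell_k}$, the induction hypothesis at time $i$ completes the step.

(b) Otherwise, for some $1\le i\le n$, a component $W$ of $f^{-i}(V_k)$ contains both $0$ and $f^{n-i}x$. If $i\ge l$, then $W\subset U_{p_k}\subset A_k(s)$. If $i<l$, then $i=jq$ with $1\le j\le d$, and $W=g^{-j}(V_k)$. In both cases $f^{n-i}x\in A_k(s)$, a contradiction.

(c) We may assume that $k$ is central. A point of $U_{\ell_k}\subset T_0$ leaves $V_k$ after $d+1$ iterates of $g$, and by \eqref{eq:T} these iterates avoid $U_{p_k}$. This gives the first identity. Since $v_k\le\ell_{k-1}$, \eqref{eq:fold} gives $g^{-1}(V_k)\subset U_{z_k}$, and the second identity follows.
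\end{proof}

\begin{lemma}\label{lem:central}
If $k\notin\K$, then $A_k(s)=U_s$ for all $s\le v_k$. If $k\in\K$, put $\zeta_k=\gamma_k\min\{1,2/\sqrt{b_k}\}$. Then $\Phi_{q_k}(1)<-1$, and:
\begin{enumerate}
\item[(a)] $|g_k(x)|>|x|$ for $\zeta_k\le|x|<v_k$, so that $A_k(s)\subset U_{\max\{s,\zeta_k\}}$;
\item[(b)] $R(s)\ge\gamma_k$ for $p_k\le s\le v_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $k$ is central. The even map $\Phi=\Phi_{q_k}$ has $\Phi(0)=1$. On $[0,v_k/\gamma_k)$ it increases if $b_k<0$ and decreases if $b_k>0$. In the first case, $\Phi(y)<y$ would produce a non-repelling fixed point in $(0,y)$. So $|g_k(x)|\ge|x|$ on $V_k$, and $A_k(s)=U_s$.

Let $b_k>0$. If $\Phi(y)\ge-y$ for some $y\in[1,v_k/\gamma_k)$, then $[-y,y]$ is invariant, although the $g_k$-orbit of $0$ leaves $V_k$. So $\Phi(y)<-y$ on this range. This proves that $\Phi(1)<-1$, and proves (a) for $|x|\ge\gamma_k$. If $|g_k(x)|\le|x|<\gamma_k$, Koebe's principle gives
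\[
2\gamma_k>|g_k(x)-c_{q_k}|\ge\tfrac12a|D_{q_k-1}|x^2=b_kx^2/(2\gamma_k).
\]
Hence $|x|<\zeta_k$, and (a) follows.

For $s\ge\gamma_k$, part (b) follows from (a) and Proposition~\ref{prop:geom}(b). Let $s<\gamma_k$. By (a), each component of $g_k^{-1}(U_{\gamma_k})$ lies in $U_{\gamma_k}$. It does not contain $0$, so it is mapped diffeomorphically onto $U_{\gamma_k}$. Thus $g_k^j$ covers $U_{\gamma_k}$ at every point of $g_k^{-j}(U_s)$, from a neighbourhood contained in $V_k$. An orbit that reaches $U_s$ first enters $A_k(s)$, possibly at time $0$, and then follows $g_k$ into $U_s$. Proposition~\ref{prop:geom}(b) completes the proof.
\end{proof}

Put $A(s)=A_k(s)$ if $p_k\le s\le z_k$ for some $k$. Put $A(s)=U_s$ for all other $s$, and for every $s$ if $0$ is not recurrent.

\begin{proposition}\label{prop:main}
If $r$ is clean and $s\le r$, then $N(r)/N(s)\le\nu_r(A(s))+o(1)$. In the recurrent case we also have $N(p_k)/N(p_{k-1})\to\infty$.
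\end{proposition}

\begin{proof}
Suppose that $0$ is not recurrent. The images of the maximal intervals of monotonicity of $f^n$ have their finite endpoints among the $c_j$, $j\ge1$. So $R(s)$ is bounded below as $s\to0$. Choose nice $w\ge s$ tending to $0$ so slowly that $N(w)\ll N(s)$, and apply Corollary~\ref{cor:upper} with $A=U_s$.

Suppose that $0$ is recurrent. By Proposition~\ref{prop:geom}(a) and Lemma~\ref{lem:gap}, there are clean radii $u_k$ and $y_k$ with
\[
p_k\ll u_k\ll\ell_k\le z_k\ll y_k\ll v_k .
\]
Proposition~\ref{prop:geom} has two consequences.
\begin{itemize}
\item If $z_{k+1}\le s\le p_k$, a first entry to $U_s$ from outside is a $u_k$-escape time.
\item If $p_k\le s\le z_k$, a first entry to $A_k(s)$ from outside is a $y_k$-escape time.
\end{itemize}
Since $A_k(p_k)\cap U_{u_k}=U_{p_k}$, Lemma~\ref{lem:chain} applies to the sequence of pairs
\[
(w_j,s_j)=\ldots,\ (y_k,z_k),\ (u_k,p_k),\ (y_{k+1},z_{k+1}),\ \ldots
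\]
Hence $N(y_k)\ll N(z_k)$ and $N(p_{k-1})\le N(u_k)\ll N(p_k)$. Now apply Corollary~\ref{cor:upper} with $A=A(s)$, taking $w=y_k$ if $p_k\le s\le z_k$, and $w=u_k$ if $z_{k+1}<s<p_k$.
\end{proof}

\section{The limit laws}\label{sec:laws}

We first record the shape of $\Psi_b$ for $b\ge2$. We have $\Psi_b(t)\ge t$, with equality for $t\ge1$, because $|f_b(y)|\ge|y|$ when $|y|\ge1$. By Ma\~n\'e's theorem, for each $t>0$ almost every $y$ has one of two behaviours:
\begin{equation}\label{eq:alt}
f_b^j(y)\in U_t\text{ for some }j,\qquad\text{or}\qquad|f_b^j(y)|>t\text{ for all $j$ and }|f_b^j(y)|\to\infty .
\end{equation}
Hence $\Psi_b$ is continuous on $(0,\infty)$, and $H_{b,\lambda}$ is a distribution function.

Let $-\beta<0<\alpha$ be the fixed points of $f_b$. For $\alpha<|y|<\beta$ we have $|f_b(y)|<|y|$. So $\inf_j|f_b^j(y)|$ never lies in $(\alpha,\beta)$, and $\Psi_b$ is constant on this interval. Thus $H_{b,\lambda}$ is constant, with a value in $(0,1)$, on an interval. It is therefore non-degenerate and not of the type of $H$.

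For $k\in\K$ put $N_k=N(\gamma_k)$.

\begin{proposition}\label{prop:res}
Suppose that $b_k\to b<\infty$ along an infinite subset of $\K$. Then $b\ge2$, and along this subset $N_k/N(t\gamma_k)\to\Psi_b(t)$ for every $t>0$. Moreover, for each $t'>1$ there is a clean sequence $r\sim t'\gamma_k$.
\end{proposition}

\begin{proof}
Write $q=q_k$. Since $\gamma_k<v_k\ll\hat v_k$, Lemma~\ref{lem:rescale} gives $\Phi_q\to f_b$. From $\Phi_q(1)<-1$ we get $b\ge2$.

For each fixed $K$, the map $f^q$ sends $U_{K\gamma_k}$ into $U_{K'\gamma_k}\subset\hat V_k$ for some fixed $K'$. Thus $U_{K\gamma_k}\subset V_k$ for large $k$. Applying this to $K'$ gives $U_{K\gamma_k}\subset g_k^{-1}(V_k)$. Therefore $p_k\ll\gamma_k\ll z_k$. By Lemma~\ref{lem:central}(a) and Proposition~\ref{prop:geom}(b), we have $R\ge v_k$ on $[\gamma_k,v_k]$. So Lemma~\ref{lem:gap} provides the clean sequence $r\sim t'\gamma_k$.

Fix $t'>\max\{t,1\}$ and put $s=t\gamma_k$. If $f_b^j(y)\in U_t$, then for large $k$ we have $c_qy\in A(s)$ and $\tau_s(c_qy)\in\{0,q,\ldots,jq\}$. If $y$ satisfies the second alternative in \eqref{eq:alt}, then for large $k$ the $g_k$-orbit of $c_qy$ leaves $U_r$ without having met $U_s$. By Lemma~\ref{lem:central}(a), $c_qy\notin A(s)$.

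By dominated convergence, $\nu_r(A(s))\to\Psi_b(t)/t'$. So Proposition~\ref{prop:main} gives $\limsup N(r)/N(s)\le\Psi_b(t)/t'$. Lemma~\ref{lem:entry} with $Q=\{0,q,\ldots,jq\}$, followed by $j\to\infty$, gives the matching lower bound. Finally, divide by the same limit for $t=1$.
\end{proof}

Call a sequence $r\to0$ \emph{resonant} if $r\asymp\gamma_k$ for indices $k\in\K$ with $b_k$ bounded. Call it \emph{non-resonant} if it has no resonant subsequence.

\begin{lemma}\label{lem:nonres}
If $r$ is non-resonant, then $R(r)\gg r$, the sequence $r^+$ is clean, and $r^+\sim r$. Moreover,
\begin{equation}\label{eq:doubling}
\limsup_{r\to0}N(r/2)/N(r)<\infty .
\end{equation}
\end{lemma}

\begin{proof}
The relation $R(r)\gg r$ is clear if $0$ is not recurrent. Otherwise, if $z_{k+1}<r<p_k$, then $R(r)\ge\ell_k\gg r$. If $p_k\le r\le z_k$ and $A_k(r)=U_r$, then $R(r)\ge v_k\gg r$. In the remaining case, Lemma~\ref{lem:central} gives $k\in\K$, $r<\zeta_k$ and $R(r)\ge\gamma_k$. If $\gamma_k/r$ were bounded along a subsequence, then $r<\zeta_k$ would force $b_k$ to be bounded and $r\asymp\gamma_k$, which is excluded. So $\gamma_k\gg r$ in this case.

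By Lemma~\ref{lem:gap}, $r^+\sim r$. Then $r^+$ is also non-resonant, hence clean.

By this and Proposition~\ref{prop:res}, every sequence $r\to0$ has a subsequence along which there is a clean $r'\ge r$ with $r'\asymp r$. By \eqref{eq:lower}, the ratio $N(r)/N(r/2)\ge N(r')/N(r/2)$ stays away from $0$ along it. This proves \eqref{eq:doubling}.
\end{proof}

Define $r_n$ by $a_n=1/(ar_n^2)$. By \eqref{eq:max}, $S_{r_n}(n)=1/\e$, so $r_n\to0$ and $N(r_n)\sim n$. We measure the distance of a time from the resonant ones by
\[
\Delta(n)=\inf_{k\in\K}\big(b_k+|\log(n/N_k)|\big),\qquad\inf\emptyset=\infty .
\]

\begin{proposition}\label{prop:weibull}
Along any sequence $n\to\infty$ with $\Delta(n)\to\infty$, we have $N(tr_n)\sim n/t$ for every $t>0$, and \textup{(ii)} holds.
\end{proposition}

\begin{proof}
By \eqref{eq:doubling}, $N(tr_n)\asymp n$ for each $t$, and $r_n$ is non-resonant. Fix $t<t'$, put $s=tr_n$, and take a clean $r\sim t'r_n$. We claim that $N(r)/N(s)\to t/t'$. The lower bound is \eqref{eq:lower}. For the upper bound we may pass to subsequences.

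If $A(s)=U_s$, the upper bound is Proposition~\ref{prop:main}. Otherwise, as in the proof of Lemma~\ref{lem:nonres}, there are $k\in\K$ with $p_k\le s<\zeta_k$ and $s\ll\gamma_k$. By Lemmas~\ref{lem:central}(b) and~\ref{lem:gap}, whenever $s\le w\ll\gamma_k$, the sequence $w^+$ is clean and $w^+\sim w$.

We check that $N_k\ll N(s)$. If $b_k$ is bounded, this follows from $N_k\le N(s)\asymp n$ and $\Delta(n)\to\infty$. If $b_k\to\infty$, take a clean $w$ with $\zeta_k\ll w\ll\gamma_k$. Then Proposition~\ref{prop:main} and Lemma~\ref{lem:central}(a) give
\[
N_k/N(s)\le N(w)/N(s)\le\zeta_k/w+o(1)\to0 .
\]
By \eqref{eq:doubling}, we can now choose a clean $w\ge s$ with $w/\gamma_k\to0$ so slowly that $N(w)\ll N(s)$. Since $R(s)\ge\gamma_k\ge2w$, Corollary~\ref{cor:upper} applies with $A=U_s$. This proves the claim.

Take $t'>1$ and divide by the same limit for $t=1$. This gives $N(tr_n)\sim N(r_n)/t\sim n/t$. By \eqref{eq:max} and Proposition~\ref{prop:exp},
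\[
P\{a_n(M_n-1)\le-t^2\}=S_{tr_n}(n)\to\e^{-t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
(a) For large $k\in\K$ we have $\gamma_k<v_k\le p_{k-1}$. So Proposition~\ref{prop:main} gives $(\log N_k)/k\to\infty$, and $\#\{k\in\K:N_k\le X\}=o(\log X)$.

For fixed $K$, the set $\{\Delta<K\}$ is covered by the intervals $[\e^{-K}N_k,\e^KN_k]$. The sum of $1/n$ over each of them is at most $2K+1$. So this set has logarithmic density zero. If $K(n)\to\infty$ slowly enough, the set $\{n:\Delta(n)\ge K(n)\}$ has logarithmic density one, and Proposition~\ref{prop:weibull} applies along it.

(b) If $\Delta$ is unbounded on the sequence, use Proposition~\ref{prop:weibull}. Otherwise, along a subsequence there are $k=k(n)\in\K$ with $b_k\to b$ and $n/N_k\to\lambda\in(0,\infty)$. By Propositions~\ref{prop:exp} and~\ref{prop:res}, $b\ge2$ and
\begin{equation}\label{eq:exotic}
P\Big\{\frac{M_n-1}{a\gamma_k^2}\le-t^2\Big\}=S_{t\gamma_k}(n)\to\e^{-\lambda\Psi_b(t)}\qquad(t>0).
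\end{equation}
The last sentence of the theorem follows from Khintchine's convergence of types theorem \cite[Theorem~1.2.3]{LLR83}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}, except for its last sentence]
We show that (i)--(iv) are all equivalent to the following statement:
\begin{enumerate}
\item[(v)] for every $K$, only finitely many $k\in\K$ have $b_k\le K$.
\end{enumerate}

Suppose that (v) fails, so that $b_k\to b<\infty$ along an infinite subset of $\K$. Then (iv) fails, because the $q_k$ are closest returns, and (iii) fails by Lemma~\ref{lem:rescale}. By \eqref{eq:exotic} with $n=N_k$ and by Theorem~\ref{th:2}(a), there are two non-degenerate subsequential limit laws of different types. So (i) and (ii) fail.

Suppose that (v) holds. Then $\Delta(n)\to\infty$, which gives (ii) and (i). From $N(tr_n)\sim n/t$ and monotonicity we get $r_{\lfloor tn\rfloor}\sim r_n/t$ and $r_{n+1}\sim r_n$. So $a_n$ is regularly varying with index $2$. Also, there are no resonant sequences. Hence
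\begin{equation}\label{eq:regular}
N(tr)/N(r)\to1/t\quad\text{and}\quad R(r)/r\to\infty\qquad\text{as }r\to0 .
\end{equation}

Let $p$ be the point of least modulus of a periodic orbit of least period $j$. It is unique, because $f$ is even. Since $Df^j(p)\ne1$, there are $s$ arbitrarily close to $|p|$ with $\tau_s(s)=j$. By Lemma~\ref{lem:gap} and \eqref{eq:regular}, $|Df^j(p)|\to\infty$ as $p\to0$. By Ma\~n\'e's theorem, orbits with bounded multiplier that avoid a fixed $U_r$ have bounded period, so there are finitely many of them. This proves (iii).

Finally, consider a sequence of closest returns $q\to\infty$ with $b(q)\to b\in\R$. By Ma\~n\'e's theorem, $c_q\to0$. For $s$ slightly larger than $|c_q|$ we have $\tau_s(1)=q-1$. So, by \eqref{eq:regular},
\begin{equation}\label{eq:applies}
\text{Lemma~\ref{lem:rescale} applies to every such sequence.}
\end{equation}
By (iii) we must have $b<0$. This proves (iv).
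\end{proof}

\begin{remark}
Logarithmic density cannot be replaced by natural density in Theorem~\ref{th:2}(a). If (v) fails, \eqref{eq:exotic} shows that a set along which (ii) holds misses infinitely many of the intervals $[N_k,KN_k]$, for each $K$. Its lower natural density is therefore zero.
\end{remark}

\section{Comparison with the associated i.i.d.\ process}\label{sec:iid}

The first part of the next proposition completes the proof of Theorem~\ref{th:1}, since the summability condition implies (iv).

\begin{proposition}\label{prop:iid}
Assume \textup{(i)--(iv)}.
\begin{enumerate}
\item[(a)] If $\sum|D_n|^{-1/2}<\infty$, then $a_n\sim\tilde a_n$.
\item[(b)] If $D_q$ is bounded along an infinite set of closest returns, then \eqref{eq:FF} is false.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $1-G_a(1-ar^2)=\mu(U_r)$, we have $\tilde a_n=1/(a\tilde r_n^2)$ with $\mu(U_{\tilde r_n})=1/n$. By Proposition~\ref{prop:exp} and \eqref{eq:regular}, both \eqref{eq:FF} and $a_n\sim\tilde a_n$ are equivalent to $N(\tilde r_n)\sim n$. By monotonicity, this is equivalent to
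\begin{equation}\label{eq:index}
N(r)\mu(U_r)\to1\qquad(r\to0).
\end{equation}
Let $\sigma_r=1+\tau_r\circ f$ be the return time. Invariance of $\mu$ gives the usual relation between entry and return times, compare \cite{HSV99}:
\begin{equation}\label{eq:kac}
1-S_r(L)=\sum_{0\le j<L}\mu(U_r\cap\{\sigma_r>j\}).
\end{equation}

(a) Let $\hat w$ be small and nice, and suppose that $U_{\hat w}$ has a central domain $U_y$, with return time $q$. By \eqref{eq:regular} and Koebe's principle, $a|D_{q-1}|y^2\le4\hat w$. As $|D_q|\le2a\hat w|D_{q-1}|$, we get $y^2\le8\hat w^2/|D_q|$. So $y\ll\hat w$ as $\hat w\to0$.

Since $r^+\sim r$, it suffices to prove \eqref{eq:index} for nice $r$. Choose nice $w\gg r$ and $\hat w\in[2w,3w]$, with $w/r\to\infty$ so slowly that $w\to0$ and the central domain $Y$ of $U_{\hat w}$, possibly empty, has length $o(r)$. The orbit of $x\in U_r\setminus Y$ avoids $Y$ before time $\sigma_r(x)$, so this time, if finite, is a $w$-escape time.

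Put $E=U_r\cap\{\sigma_r<tN(r)\}$. By Lemma~\ref{lem:escape}, \eqref{eq:entry} and \eqref{eq:regular}, $|E|\le(Ct+o(1))r$. By (M3) and (M2),
\[
\mu(E)\le\mu(f(E))\le C(r|E|)^{1/2}\le(C\sqrt t+o(1))\mu(U_r).
\]
Now \eqref{eq:kac} with $L=\lfloor tN(r)\rfloor$ gives
\[
(1-C\sqrt t-o(1))\,tN(r)\mu(U_r)\le1-\e^{-t}+o(1)\le tN(r)\mu(U_r).
\]
Let $r\to0$ and then $t\to0$.

(b) Suppose that \eqref{eq:index} holds. By \eqref{eq:kac}, the monotone functions
\[
t\mapsto\mu(U_r\cap\{\sigma_r>tN(r)\})/\mu(U_r)
\]
have primitives converging to $1-\e^{-t}$, so they converge to $\e^{-t}$. Hence
\begin{equation}\label{eq:noatom}
\sup_j\mu(U_r\cap\{\sigma_r=j\})=o(\mu(U_r)).
\end{equation}
By \eqref{eq:applies}, along a subsequence of the given closest returns, $f^q$ maps $U_{|c_q|}$ into $U_r$ for some nice $r\ge|c_q|$ with $r\asymp|c_q|$. Then $\sigma_r$ is constant on $U_{|c_q|}$. But $\mu(U_{|c_q|})\asymp\mu(U_r)$ by \eqref{eq:index} and \eqref{eq:regular}. This contradicts \eqref{eq:noatom}.
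\end{proof}

\section{Examples}\label{sec:ex}

We create close returns by successive perturbations, in the spirit of Johnson \cite{Jo87} and of Hofbauer and Keller \cite{HK90}. Stochastic maps with $\liminf|D_n|<\infty$ were already constructed by Bruin \cite{Br94}. We need to control the sign of $D_q$ as well. The invariant measure will come from the theorem of Bruin, Shen and van Strien \cite{BSS03}: there is $C_0\ge1$ such that $a\in\St$ whenever $|D_n|\ge C_0$ for all large $n$.

Let $\M$ be the set of $a\in(1,2)$ for which the orbit of $0$ lands on a repelling periodic point. It contains the parameter $a\approx1.5437$ at which $c_3$ is fixed. On $\M$ we have $|D_n|\to\infty$, so $\M\subset\St$.

\begin{lemma}\label{lem:perturb}
Let $a_*\in\M$, $B\ge16$ and $\epsilon\in\{-1,1\}$. There are $\kappa>0$ and a sequence of parameters $a\in\M$ tending to $a_*$, with closest returns $q=q(a)\to\infty$, such that for $f_a$:
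\begin{enumerate}
\item $|D_n|\ge\kappa\e^{\kappa n}$ for $n<q$;
\item $B\le\epsilon\, b(q)\le B^4$;
\item $|c_n|>|c_q|$ for $n>q$, and $|D_n|\ge B\min_{0\le j<q}|D_j|$ for $n\ge q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi=c_{j_0}(a_*)$ be periodic, with Lyapunov exponent $\chi>0$. By Lemma~\ref{lem:gap}, there are nice radii $w<\hat w<\min_{j\ge1}|c_j(a_*)|$, each periodic up to sign, with $w/\hat w$ as small as we like. The points $\xi,w,\hat w$ continue analytically for $a$ near $a_*$, and $w,\hat w$ remain nice.

The function $c_{j_0}(a)-\xi(a)$ is not identically zero, since otherwise a polynomial identity would make $0$ preperiodic for all real $a$. So it has a constant sign just to the right of $a_*$. On the corresponding side of $\xi$, choose an entry domain of $U_{\hat w}$ close to $\xi$. Pull it back repeatedly along the orbit of $\xi$, by even multiples of the period. The resulting intervals depend continuously on $a$ and converge uniformly to $\xi(a)$.

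By continuity, $c_{j_0}(a)$ crosses all but finitely many of these intervals. This gives parameter intervals converging to $a_*$, on each of which the first return time $q$ of $0$ to $U_{\hat w}$ is constant and $c_q$ runs across $U_{\hat w}$. Before time $q$ the critical orbit avoids $U_{\hat w}$ and, apart from a bounded number of steps, follows the orbit of $\xi$. This gives (1). It also shows that $\Lambda=a|D_{q-1}|$ satisfies $\log\Lambda=(\chi+o(1))q$.

We restrict to a closed parameter interval on which (2) holds, with $\epsilon b(q)=B$ at one end and $\epsilon b(q)=B^4$ at the other. Let $W=[-\omega,\omega]$ be the closure of the component of $f^{-q}(U_w)$ containing $0$. If $w/\hat w$ is small enough, every $f^j$ with $j<q$ has distortion at most $1.1$ on $f(W)$. Thus
\[
0.9\Lambda x^2\le|f^q(x)-c_q|\le1.1\Lambda x^2\qquad(x\in W),
\]
and $\log(\Lambda\omega)=(\chi/2+o(1))q$. Put $\eta_i=\Lambda|c_{iq}|$, so that $\eta_1=|b(q)|\ge16$. As long as $c_q,\ldots,c_{iq}\in W$, we get inductively
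\[
\eta_i<\eta_i^2/2\le \eta_{i+1}\le2\eta_i^2 .
\]

Choose $l$ with $0.2\chi q\le2^{l-1}\log(2B)<0.4\chi q$. At the end where $\eta_1=B$, we have $\eta_i\le\e^{0.4\chi q}$ for $i\le l$, so $c_q,\ldots,c_{lq}$ lie in the interior of $W$. At the other end they cannot all lie in $W$, since that would give
\[
\eta_l\ge(B^4/2)^{2^{l-1}}\ge(2B)^{3\cdot2^{l-1}}\ge\e^{0.6\chi q}.
\]
Hence, for some parameter and some $i_0\le l$, we have $c_q,\ldots,c_{i_0q}\in W$ and $c_{i_0q}\in\partial W$. Then $c_{(i_0+1)q}=\pm w$, so this parameter is in $\M$.

It remains to check (3). The numbers $|c_{iq}|$ increase for $1\le i\le i_0+1$, and at all other positive times $|c_n|\ge w$. This gives the first part. For the second, $|D_q|\ge2B$, and for $1\le i\le i_0$ and $0\le j<q$ the distortion bound gives
\[
|D_{iq+j}|\ge0.9\,|D_{iq}||D_j|,\qquad|D_{(i+1)q}|\ge \eta_{i+1}|D_{iq}| .
\]
This covers the times $q\le n<(i_0+1)q$. For later times $|D_n|\ge\Lambda w\inf_j|Df^j(w)|$, which exceeds $B=B|D_0|$ when $q$ is large.
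\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3}]
Fix $\epsilon\in\{-1,1\}$ and $a^{(0)}\in\M$. Choose $\delta\in(0,1)$ and $n_0$ such that, at $a^{(0)}$,
\begin{equation}\label{eq:adm}
|D_n|>\delta\ \text{ for all }n,\qquad|D_n|>C_0\ \text{ for }n\ge n_0 .
\end{equation}
Put $B=\max\{16,C_0/\delta\}$. Given $a^{(k)}\in\M$ satisfying \eqref{eq:adm}, choose $a^{(k+1)}$ and its closest return $q^{(k+1)}$ by Lemma~\ref{lem:perturb}.

If $a^{(k+1)}$ is close enough to $a^{(k)}$, it satisfies \eqref{eq:adm}. For $n<q^{(k+1)}$ this follows from (1) and continuity, and for later $n$ it follows from (3). For $k\ge1$, property (1), continuity and property (3) at $a^{(k)}$ also allow us to require that $q^{(k+1)}>q^{(k)}$ and
\begin{equation}\label{eq:between}
|c_n|>|c_{q^{(k)}}|\quad\text{or}\quad|D_n|>k,\qquad\text{whenever }q^{(k)}<n<q^{(k+1)} .
\end{equation}

Weaken (2) to $B/2<\epsilon b(q)<2B^4$. All the conditions on times up to $q^{(k+1)}$ are then open, so they hold on a closed neighbourhood of $a^{(k+1)}$. Choose these neighbourhoods nested, and let $a$ lie in their intersection. It satisfies \eqref{eq:adm}, so $a\in\St$. It also satisfies \eqref{eq:between}, and each $q^{(k)}$ is a closest return with $B<-\epsilon D_{q^{(k)}}<4B^4$.

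If $\epsilon=1$, then (iv) fails, and Theorem~\ref{th:1} gives part (a). If $\epsilon=-1$, then $D_{q^{(k)}}$ is positive and bounded, while $|D_q|\to\infty$ along the other closest returns by \eqref{eq:between}. So (iv) holds, and Proposition~\ref{prop:iid}(b) gives part (b).
\end{proof}

\end{document}
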